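\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\End}{{\rm End}}
\newcommand{\ch}{{\rm ch}}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Threefolds with everywhere good reduction]{Integral points on threefolds with everywhere good reduction}
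\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the existence of sections for smooth proper schemes over $\ZZ$ of relative dimension three. We prove that the generic fiber is rational over $\QQ$ whenever it is a Fano threefold. More generally, we prove that a section exists as soon as the generic fiber has a $K$-negative extremal ray which is not of two explicit types. The closed fibers are only assumed to be smooth and proper. The proofs rest on a divisibility theorem for sheaves twisted by a Brauer class of the ground field.
\end{abstract}

\tableofcontents

\section{Introduction}\label{Intro}

\subsection{}
The aim of this paper is to find integral points on smooth proper schemes over $\ZZ$ of relative dimension three. Smooth proper schemes over $\ZZ$ are scarce. Fontaine \cite{Fo} and Abrashkin \cite{Ab} proved that their Hodge numbers $h^{i,j}$ vanish for $i\neq j$ and $i+j\leq 3$, and Schr\"oer \cite{Sc} proved that no Enriques surface occurs. Poonen \cite{Po} asked whether every such scheme has a section, and showed that the answer is negative in relative dimension six. Indeed, the quadric defined by the lattice $E_8$ is smooth over $\ZZ$ and has no real point. The lattice $E_7$ gives an example of relative dimension five in the same way. Both examples are Fano.

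In low dimension the situation is different. The only smooth proper curve over $\ZZ$ is $\PP^1$. Bernasconi, Martin and Patakfalvi \cite{BMP} classified the smooth projective surfaces over $\ZZ$ of negative Kodaira dimension, and all of them have sections. In dimension three, the work that we know of concerns individual families. Javanpeykar and Loughran \cite{JL} studied finiteness questions for Fano threefolds with good reduction. Ito, Kanemitsu, Takamatsu and Tanaka \cite{IKTT1}, \cite{IKTT2} constructed quintic del Pezzo threefolds and prime Fano threefolds of genus $12$ over $\ZZ$.

Here, we answer Poonen's question for all Fano threefolds, for all del Pezzo fibrations in the sense of Mori, and for all blow-ups of smooth threefolds along smooth centers.

\subsection{}
By a \emph{threefold over $\ZZ$} we mean a smooth proper $\ZZ$-scheme $\calX$ whose generic fiber $X=\calX_\QQ$ is projective and geometrically connected of dimension three. We put $\overline X=X_{\Qbar}$. By properness, $\calX(\ZZ)=X(\QQ)$. Our first result is the following.

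\begin{Theorem}\label{ThmFano}
Let $\calX$ be a threefold over $\ZZ$ such that $X$ is Fano. Then $X$ is rational over $\QQ$. In particular, $\calX$ has a section, and $\calX(\ZZ)$ is dense in $X(\RR)\times\prod_p\calX(\ZZ_p)$.
\end{Theorem}

For the second result we use Mori's classification of extremal contractions, which is recalled in \S\ref{Mori}. We will see that all these contractions are defined over $\QQ$.

\begin{Theorem}\label{ThmRay}
Let $\calX$ be a threefold over $\ZZ$ and let $f:X\to Y$ be the contraction of a $K_X$-negative extremal ray. Then $\calX$ has a section, except possibly in the following two cases:
\begin{itemize}
\item[a)] $f$ contracts to a point a smooth quadric surface $T$ such that $T(\RR)=\emptyset$ and the rulings of $T$ are conjugate over a real quadratic field;
\item[b)] $f$ is a conic bundle with discriminant curve $\Delta$, and $2K_Y+\Delta$ is nef.
\end{itemize}
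\end{Theorem}

We do not settle Poonen's question for all threefolds. A counterexample is not ruled out if $K_X$ is nef, or if all the $K_X$-negative extremal rays are of type a) or b).

\subsection{}
Let us explain the difficulty and the method. Over a non-closed field, the points of a threefold as above are controlled by auxiliary conics, quadrics and Brauer classes; for Fano threefolds of Picard rank one see Kuznetsov and Prokhorov \cite{KP}, and for the analogous picture for del Pezzo surfaces see Auel and Bernardara \cite{AB}. Since $\Br(\ZZ)=0$, one would like to say that these auxiliary objects have good reduction too. However, the closed fibers of $\calX$ need not be Fano, and $f$ need not extend to $\calX$. Nor is it enough to know that the cohomology of $\overline X$ is unramified, as an anisotropic quadric threefold shows.

We avoid the geometry of the closed fibers altogether, by means of the following statement.

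\begin{Theorem}\label{ThmDiv}
Let $\calX$ be a threefold over $\ZZ$ and let $A$ be a central simple $\QQ$-algebra of degree $n$. Let $\calF$ be a coherent sheaf on $X$ with an action of $A$, and write $\calF_{\Qbar}\simeq E^{\oplus n}$. Then the index of $A$ divides $\chi(\xi\otimes E)$ for every $\xi\in K_0(\overline X)$.
\end{Theorem}

The point is that $\xi$ is not required to be defined over $\QQ$. For example, taking for $\xi$ the dual of $E$, we see that every Galois-invariant exceptional sheaf on $\overline X$ descends to $\QQ$. The proof uses the classical description of maximal orders over local fields. The reduction of $E$ at a prime where $A$ ramifies is filtered by the Frobenius conjugates of a single sheaf, and these conjugates are numerically equivalent.

The paper is organized as follows. In \S\ref{Prelim}, we collect the facts that we use about cohomology, extremal contractions and twisted sheaves. Theorem \ref{ThmDiv} is proved in \S\ref{Divisibility} and Theorem \ref{ThmFano} in \S\ref{Fano}. The proof of Theorem \ref{ThmRay} occupies \S\ref{Divisorial}, \S\ref{dP} and \S\ref{Conic}, where we treat divisorial contractions, del Pezzo fibrations and conic bundles.

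\section{Preliminaries}\label{Prelim}

Except in \S\ref{Local}, $\calX$ denotes a threefold over $\ZZ$. We write $N^1(\overline X)$ for the group of divisors modulo numerical equivalence.

\subsection{Cohomology and Divisor Classes}
We use the theorem of Fontaine and Abrashkin in the form $H^j(X,\Omega^i_X)=0$ for $i\neq j$ and $i+j\leq 3$. Thus $b_1(\overline X)=b_3(\overline X)=0$ and $H^2(X,\calO_X)=0$.

\begin{Lemma}\label{Trivial}
The group $\Gal(\Qbar/\QQ)$ acts trivially on $N^1(\overline X)$, and on $H^{2i}(\overline X,\QQ_\ell(i))$ for all $i$ and $\ell$.
\end{Lemma}

\begin{proof}
The action on $N^1(\overline X)$ has finite image. For each prime $p$, choose $\ell\neq p$. Since $N^1(\overline X)$ embeds in $H^2(\overline X,\QQ_\ell(1))$, the action is unramified at $p$. Hence it is trivial by Minkowski's theorem. As $H^2(X,\calO_X)=0$, divisor classes span $H^2(\overline X,\QQ_\ell(1))$. The other degrees follow from Poincar\'e duality.
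\end{proof}

\subsection{Extremal Contractions}\label{Mori}
By Lemma \ref{Trivial}, every $K_X$-negative extremal ray of $\overline X$ is Galois-stable. So its contraction descends to a morphism $f:X\to Y$ over $\QQ$. According to \cite[Theorems 3.3 and 3.5]{Mo}, one of the following holds over $\Qbar$.
\begin{itemize}
\item[(E1)] $f$ is the blow-up of a smooth threefold along a smooth curve.
\item[(E2)] $f$ contracts a divisor $T\simeq\PP^2$ to a point, and $\calO_T(T)$ is $\calO(-1)$ or $\calO(-2)$.
\item[(E3)] $f$ contracts a quadric surface $T$ to a point, and $\calO_T(T)=\calO(-1)$. Here $T$ is smooth, or is a cone over a smooth conic.
\item[(C)] $Y$ is a smooth surface and $f$ is a conic bundle.
\item[(D)] $Y$ is a smooth curve and all fibers of $f$ are integral Gorenstein del Pezzo surfaces. The general fiber has degree $d\leq 6$, or is $\PP^1\times\PP^1$, or $f$ is a $\PP^2$-bundle.
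\item[(F)] $Y$ is a point and $X$ is Fano.
\end{itemize}
We have merged some of Mori's five divisorial types.

In case (C), the discriminant $\Delta$ is a reduced nodal curve, double lines occur exactly over its nodes, and the preimage of every irreducible curve is irreducible. Each smooth rational component of $\Delta$ meets the rest of $\Delta$ in at least two points; see \cite[\S 3]{Pr}. By adjunction,
\begin{equation}\label{Adj}
(K_Y+\Delta)\cdot\Gamma\geq 0\quad\text{for every irreducible component }\Gamma\text{ of }\Delta_{\Qbar}.
\end{equation}

\subsection{Twisted Sheaves}\label{Twisted}
Let $V$ be a proper variety over a field $k$ of characteristic zero, and let $A$ be a central simple $k$-algebra of degree $n$. An \emph{$A$-sheaf} is a coherent sheaf $\calF$ on $V$ with a homomorphism of $k$-algebras $A\to\End(\calF)$. Since $A_{\bar k}$ is a matrix algebra, we have $\calF_{\bar k}\simeq E^{\oplus n}$, where $E$ is the image of an idempotent of rank one. We call $E$ the \emph{reduced sheaf} of $\calF$. By Morita equivalence, we can replace $A$ by any algebra with the same Brauer class without changing $E$. In particular, if $A$ is split then $E$ descends to $k$.

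Conversely, let $E$ be a coherent sheaf on $V_{\bar k}$ with $\End(E)=\bar k$ which is isomorphic to all its Galois conjugates. We say that $E$ is \emph{simple and invariant}. Choose a model of $E$ over an extension of $k$ of finite degree $n$, and let $\calF$ be its direct image on $V$. Then $\calF_{\bar k}\simeq E^{\oplus n}$. So $A=\End(\calF)$ is central simple, and $E$ is the reduced sheaf of the $A$-sheaf $\calF$. We call $[A]\in\Br(k)$ the \emph{obstruction class} of $E$.

If $E$ is a line bundle, its obstruction class vanishes over every field $k'$ with $V(k')\neq\emptyset$. Indeed, the fiber of $\calF$ at a $k'$-point is an $A_{k'}$-module of dimension $n$.

\section{A Divisibility Theorem}\label{Divisibility}

\subsection{The Local Case}\label{Local}
Let $k$ be a finite extension of $\QQ_p$ with ring of integers $O$, uniformizer $\pi$ and residue field $\kappa$. Let $\mathcal V$ be a smooth proper $O$-scheme of any dimension, with generic fiber $V$. Fix a prime $\ell\neq p$.

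\begin{Theorem}\label{ThmLocal}
Let $A$ be a central simple $k$-algebra of index $e$, and let $E$ be the reduced sheaf of an $A$-sheaf on $V$. Let $\xi\in K_0(V_{\bar k})$ be a class such that $\ch(\xi)\in\bigoplus_iH^{2i}(V_{\bar k},\QQ_\ell(i))$ is fixed by $\Gal(\bar k/k)$. Then $e$ divides $\chi(\xi\otimes E)$.
\end{Theorem}

\begin{proof}
We can assume that $A$ is a division algebra. Then $A=\bigoplus_{i=0}^{e-1}L\Pi^i$, where $L/k$ is the unramified extension of degree $e$, $\Pi^e=\pi$, and conjugation by $\Pi$ induces a generator $\sigma$ of $\Gal(L/k)$; see \cite[\S 14]{Rn}. Let $O_L$ and $\kappa_L$ be the ring of integers and the residue field of $L$.

An $A$-sheaf on $V$ is the same as a coherent sheaf $E_L$ on $V_L$ with a $\sigma$-semilinear operator $\Pi$ such that $\Pi^e=\pi$. Its reduced sheaf is $E=E_L\otimes_L\bar k$. Let $j:V_L\to\mathcal V_{O_L}$ be the inclusion. Choose a coherent subsheaf $\calE'\subset j_*E_L$ which extends $E_L$, and put
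\[
\calE=\calE'+\Pi\calE'+\dots+\Pi^{e-1}\calE'.
\]
This is a coherent sheaf on $\mathcal V_{O_L}$ which is flat over $O_L$ and stable under $\Pi$. Consider the filtration
\[
\calE\supset\Pi\calE\supset\dots\supset\Pi^e\calE=\pi\calE,
\]
and the sheaf $G=\calE/\Pi\calE$ on $\mathcal V_{\kappa_L}$. As $\Pi$ is injective on $\calE$, the map $\Pi^i$ is a $\sigma^i$-semilinear isomorphism from $G$ onto $\Pi^i\calE/\Pi^{i+1}\calE$. Therefore, if $\phi\in\Gal(\bar\kappa/\kappa)$ lifts $\sigma$, we have
\begin{equation}\label{Norm}
[(\calE/\pi\calE)_{\bar\kappa}]=\sum_{i=0}^{e-1}\phi^i[G_{\bar\kappa}]\quad\text{in }K_0(\mathcal V_{\bar\kappa}).
\end{equation}

The class $\xi$ is defined over a finite extension $k'$ of $L$. Since $\mathcal V_{O_{k'}}$ is regular, $\xi$ extends to a class on $\mathcal V_{O_{k'}}$. Let $\xi_0\in K_0(\mathcal V_{\bar\kappa})$ be the restriction of such an extension. Euler characteristics are constant in proper flat families, so (\ref{Norm}) gives
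\[
\chi(\xi\otimes E)=\sum_{i=0}^{e-1}\chi(\xi_0\otimes\phi^i[G_{\bar\kappa}])=\sum_{i=0}^{e-1}\chi(\phi^{-i}\xi_0\otimes[G_{\bar\kappa}]).
\]
The smooth and proper base change isomorphism is Galois-equivariant and identifies $\ch(\xi)$ with $\ch(\xi_0)$. Thus $\ch(\phi^{-i}\xi_0)=\ch(\xi_0)$ for all $i$. By the Hirzebruch--Riemann--Roch formula, the $e$ integers in the last sum are equal.
\end{proof}

\subsection{The Global Case}
We return to a threefold $\calX$ over $\ZZ$. By Lemma \ref{Trivial}, the hypothesis on $\xi$ in Theorem \ref{ThmLocal} holds at every prime and for every $\xi$. We obtain:

\begin{Corollary}\label{CorK}
Let $K$ be a number field and let $A$ be a central simple $K$-algebra. Let $E$ be the reduced sheaf of an $A$-sheaf on $X_K$. Then, for every finite place $v$ of $K$ and every $\xi\in K_0(\overline X)$, the index of $A\otimes_KK_v$ divides $\chi(\xi\otimes E)$. \qed
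\end{Corollary}

\begin{proof}[Proof of Theorem \ref{ThmDiv}]
The index of $A$ is the least common multiple of its local indices. By reciprocity, if $A$ is ramified at the real place, then it has even index at some prime. So the real place can be omitted, and Corollary \ref{CorK} applies.
\end{proof}

\begin{Corollary}\label{Descent}
a) A simple and invariant sheaf $E$ on $\overline X$ with $\chi(E,E)=1$ descends to $\QQ$.

b) Assume that $\overline X$ is rationally connected, and let $g:X\to W$ be a morphism with $g_*\calO_X=\calO_W$. Then every line bundle on $W_{\Qbar}$ descends to $\QQ$.
\end{Corollary}

\begin{proof}
For a), apply Theorem \ref{ThmDiv} to the dual $\xi$ of the class of $E$. For b), note that $\Pic(\overline X)=N^1(\overline X)$. So every line bundle on $\overline X$ is invariant, and it descends by a) because $\chi(\calO_X)=1$. If $M$ is a model of $g^*L$, then $g_*M$ is a model of $L$.
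\end{proof}

\section{Fano Threefolds}\label{Fano}

In this section we prove Theorem \ref{ThmFano}. The last assertion of that theorem follows from rationality, since weak approximation is a birational invariant of smooth varieties.

\subsection{Reduction to Picard Rank One}
Recall that a Fano threefold is \emph{primitive} if it is not the blow-up of another Fano threefold along a smooth irreducible curve. After finitely many blow-downs of type (E1), we reach a birational morphism $g:X\to W$ with $W_{\Qbar}$ a primitive Fano threefold. Each step is defined over $\QQ$, as the groups $N^1$ that occur embed in $N^1(\overline X)$. Moreover $b_3(W_{\Qbar})=0$. It suffices to show that $W$ is rational.

By the classification \cite{MM}, \cite[\S 12]{IP}, the primitive Fano threefolds with $b_3=0$ are:
\begin{enumerate}
\item the families 2-24, 2-32, 2-34, 2-35, 2-36, 3-27 and 3-31, whose members are $\PP^1$-bundles over $\PP^2$ or over $\PP^1\times\PP^1$;
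\item $\PP^3$, the quadric $Q$, the quintic del Pezzo threefold $V_5$, and the prime Fano threefolds $V_{22}$ of genus $12$.
\end{enumerate}
In case (1), the bundle projection is an extremal contraction, so it is defined over $\QQ$. By Corollary \ref{Descent} b), the base is $\PP^2_\QQ$ or $\PP^1_\QQ\times\PP^1_\QQ$, and $W$ is the projectivization of a vector bundle. Hence $W$ is rational. The same corollary settles the case of $\PP^3$. Every form of $V_5$ in characteristic zero is rational by \cite[Theorem 1.1]{KP}.

\subsection{The Cases $Q$ and $V_{22}$}
Let $H$ be the ample generator of $\Pic(W_{\Qbar})$, which descends to $\QQ$. In both cases, $W_{\Qbar}$ carries a unique stable bundle $E$ of rank two with $c_1(E)=H$ and
\[
c_2(E)\cdot H=1\quad\text{for }Q,\qquad c_2(E)\cdot H=7\quad\text{for }V_{22},
\]
and this bundle is exceptional. For $Q$ it is the dual spinor bundle. For $V_{22}$ it is the Mukai bundle; see \cite[\S B.1]{KPS} and \cite{BKM}. By uniqueness, $E$ is invariant.

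Since $Rg_*\calO_X=\calO_W$, the bundle $g^*E$ is simple and $\chi(g^*E,g^*E)=1$. By Corollary \ref{Descent} a), it descends to $\QQ$, and so does $E=g_*g^*E$. Therefore $c_2(E)\cdot H$ is a zero-cycle of odd degree on $W$. If $W$ is a quadric, Springer's theorem shows that $W$ has a rational point, so it is rational.

Suppose that $W_{\Qbar}$ is a $V_{22}$. Its Hilbert scheme of conics is the projective plane of the net of skew forms which defines $W_{\Qbar}$ in ${\rm Gr}(3,7)$ \cite[\S B.4]{KPS}. This net is defined over $\QQ$ by \cite[Proposition 5.1]{Ku}. Hence the conics defined over $\QQ$ are Zariski dense in the Hilbert scheme. For a general conic $C$, the linear system $|H-2C|$ maps $W$ birationally onto a smooth quadric $W'\subset\PP^4$ \cite[Theorem 4.4.11]{IP}. Choosing $C$ over $\QQ$, we get such a map over $\QQ$. By the Lang--Nishimura lemma, $W'$ has a closed point of odd degree. So $W'$ is rational by Springer's theorem. This completes the proof of Theorem \ref{ThmFano}, and of Theorem \ref{ThmRay} in case (F). \qed

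\section{Divisorial Contractions}\label{Divisorial}

Let $i:T\to X$ be the inclusion of a smooth geometrically rational surface, and let $L$ be a line bundle on $T_{\Qbar}$. The sheaf $i_*L$ is simple, and the Koszul resolution gives
\begin{equation}\label{Koszul}
\chi(i_*L,i_*L)=\chi(\calO_T)-\chi(\calO_T(T))=1-\chi(\calO_T(T)).
\end{equation}

\begin{Lemma}\label{Ruled}
Let $T\subset X$ be a surface with a smooth morphism to a curve of genus zero, whose geometric fibers are isomorphic to $\PP^1$. If $\chi(\calO_T(T))=0$, then $T(\QQ)\neq\emptyset$.
\end{Lemma}

\begin{proof}
The class of a fiber and the canonical class are invariant and span $\Pic(T_{\Qbar})\otimes\QQ$. So every line bundle on $T_{\Qbar}$ is invariant, and it descends by (\ref{Koszul}) and Corollary \ref{Descent} a). Applying this to the class of a fiber, we get a fiber defined over $\QQ$. Applying it to the class of a section, we get a line bundle of degree one on this fiber.
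\end{proof}

\begin{Proposition}
Theorem \ref{ThmRay} holds in the cases {\rm (E1)}, {\rm (E2)} and {\rm (E3)}.
\end{Proposition}

\begin{proof}
Let $T$ be the exceptional divisor. In case (E1), the center has genus zero because $b_3(\overline X)=0$. The bundle $\calO_T(T)$ has degree $-1$ on the fibers of $T$, so Lemma \ref{Ruled} applies. In case (E2), $T$ is a Severi--Brauer surface with a line bundle of degree prime to $3$. Hence $T\simeq\PP^2_\QQ$. In case (E3), if $T$ is a cone, its vertex is a rational point.

It remains to consider a smooth quadric $T$. Let $K$ be the field of definition of the rulings, so that $[K:\QQ]\leq 2$. Let $L$ be the class of one ruling and let $\beta\in\Br(K)$ be its obstruction class, which is also that of $i_*L$. We have $\chi(\calO_T(T))=0$. By (\ref{Koszul}) and Corollary \ref{CorK}, $\beta$ vanishes at all finite places of $K$.

If $K=\QQ$ or $K$ is imaginary, then $\beta=0$ by reciprocity. If $K$ is real quadratic and $T(\RR)\neq\emptyset$, then $\beta$ vanishes at both real places by \S\ref{Twisted}, and again $\beta=0$. So, outside case a) of the theorem, $T$ contains a line defined over $K$. If $K=\QQ$, this line has a rational point. Otherwise it meets its conjugate in a rational point.
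\end{proof}

\begin{Remark}{\rm
The same argument can be used locally. For instance, let $V$ be the blow-up of $\PP^3_{\QQ_p}$ along a smooth conic without $\QQ_p$-points. Then $V$ is a rational Fano threefold, and its Galois representations $H^{2i}(V_{\Qbar_p},\QQ_\ell(i))$ are trivial. Nevertheless, by Theorem \ref{ThmLocal} and the proof of Lemma \ref{Ruled}, $V$ has no smooth proper model over $\ZZ_p$.
}\end{Remark}

\section{Del Pezzo Fibrations}\label{dP}

\subsection{Quadrics and Sextic Del Pezzo Surfaces}
Put $F=\QQ(\PP^1)$. The next proposition is stated in the generality that we will need again in \S\ref{Conic}. The Brauer classes in its proof are the usual invariants of these surfaces; compare \cite{Bl} and \cite{AB}.

\begin{Proposition}\label{Prop68}
Let $g:X\to\PP^1_\QQ$ be a morphism with geometrically integral fibers. Assume that its generic fiber $T$ is a form of $\PP^1\times\PP^1$ or a del Pezzo surface of degree $6$. Then $T(F)\neq\emptyset$, and so $X(\QQ)\neq\emptyset$.
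\end{Proposition}

\begin{proof}
Let $\Sigma\subset\Pic(T_{\bar F})$ be one of the following Galois-stable sets:
\begin{itemize}
\item the two rulings, if $T$ is a form of $\PP^1\times\PP^1$;
\item the two classes $h_1,h_2$ that define birational morphisms to $\PP^2$, or the three conic classes $f_1,f_2,f_3$, if $T$ has degree $6$.
\end{itemize}
For every $\lambda\in\Sigma$ there is a curve on $T_{\bar F}$ which has degree one on $\lambda$ and degree zero on the other elements of $\Sigma$. One takes a ruling in the first case and a $(-1)$-curve in the second. In particular, $\Sigma$ is linearly independent.

Fix $\lambda\in\Sigma$. Let $\Omega$ be its Galois orbit, $F'/F$ its field of definition, and $\beta\in\Br(F')$ its obstruction class. Let $Z\to\PP^1_\QQ$ be the smooth projective curve with function field $F'$. We show in three steps that $\beta=0$.

\textit{Step 1: $Z$ is a smooth conic over $\QQ$.} Let $\Omega'\subset\Omega$ be an orbit of $\Gal(\bar F/\Qbar(\PP^1))$. A multiple of the sum of the elements of $\Omega'$ is the restriction of a divisor class on $\overline X$. By Lemma \ref{Trivial}, this sum is fixed by $\Gal(\bar F/F)$. Linear independence gives $\Omega'=\Omega$. So $Z$ is geometrically connected.

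Let $j:U\to\PP^1_{\mathbb C}$ be the open set over which $g$ is smooth. The permutation local system on $\Omega$ is a direct summand of $R^2g_*\QQ|_U$. Hence $H^1(Z_{\mathbb C},\QQ)$ is a direct summand of $H^1(\PP^1_{\mathbb C},j_*j^*R^2g_*\QQ)$. By the decomposition theorem \cite{BBD}, the latter group is a direct summand of $H^3(X_{\mathbb C},\QQ)=0$.

\textit{Step 2: $\beta$ comes from $\Br(\QQ)$.} By \S\ref{Twisted}, $\beta$ vanishes over the function field $F'(T)$. Let $z$ be a closed point of $Z$. The closed fiber of $X\times_{\PP^1}{\rm Spec}\,\calO_{Z,z}$ is geometrically integral. Its generic point therefore defines a discrete valuation on $F'(T)$ of ramification index one over $z$, and $k(z)$ is algebraically closed in the residue field. It follows that the residue of $\beta$ at $z$ is zero. Thus $\beta\in\Br(Z)$. Since $Z$ is a smooth conic, the map $\Br(\QQ)\to\Br(Z)$ is surjective. So $\beta=[A\otimes_\QQ F']$ for a central simple $\QQ$-algebra $A$.

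\textit{Step 3: $A$ is split.} There is an $A\otimes F'$-sheaf on $T_{F'}$ with reduced sheaf $\calO(\lambda)$. Take its direct image on $T$, and extend this to an $A$-sheaf on $X$ by taking the $A$-span of any coherent extension. The reduced sheaf $E$ of the result restricts to $\bigoplus_{\mu\in\Omega}\calO(\mu)$ on $T_{\bar F}$. Therefore a general closed fiber of $g$ over $\Qbar$ contains a curve $\gamma\simeq\PP^1$ with $c_1(E)\cdot\gamma=1$. For
\[
\xi=[\calO_\gamma(-1)]\quad\text{we get}\quad\chi(\xi\otimes E)=c_1(E)\cdot\gamma=1.
\]
By Theorem \ref{ThmDiv}, $A$ is split, and so $\beta=0$.

Thus each $\lambda\in\Sigma$ is represented by a line bundle over its field of definition. If $T$ is a form of $\PP^1\times\PP^1$, we can choose one curve in each ruling so that their union is defined over $F$. These two curves meet in an $F$-point.

If $T$ has degree $6$, the bundles $\calO(h_1)\oplus\calO(h_2)$ and $\calO(f_1)\oplus\calO(f_2)\oplus\calO(f_3)$ descend to $F$. Their second Chern classes have degrees $2$ and $3$. So $T$ has a zero-cycle of degree one, which can be moved into the complement of the six lines. This complement is a torsor under a torus \cite{Bl}, and the class of a torsor is killed by the degree of any of its closed points. Hence the torsor is trivial.
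\end{proof}

\subsection{The Other Degrees}

\begin{Proposition}
Theorem \ref{ThmRay} holds in case {\rm (D)}.
\end{Proposition}

\begin{proof}
The curve $Y$ has genus zero because $b_1(\overline X)=0$. So $\overline X$ is rationally connected, and $Y\simeq\PP^1_\QQ$ by Corollary \ref{Descent} b). Let $d$ be the degree of the fibers.

If $d=9$, the relative hyperplane bundle descends, so the fibers over rational points are projective planes. If $d=6$ or $d=8$, we apply Proposition \ref{Prop68}. If $d=1$ or $d=5$, any smooth fiber over a rational point has a rational point. For $d=1$ this is the base point of the anticanonical pencil, and for $d=5$ it is the theorem of Enriques and Swinnerton-Dyer \cite{SD}.

We claim that $d=2,3,4$ do not occur. The anticanonical models of integral Gorenstein del Pezzo surfaces have the same shape as in the smooth case \cite{HW}, \cite{Re}. Let $P$ be the $\PP^d$-bundle over $\PP^1$ defined by $f_*\omega_X^{-1}$, with tautological class $H$ and fiber class $\Phi$. Put $b=H^{d+1}$. Over $\Qbar$ we then have one of the following descriptions, with integers $a$, $a_1$, $a_2$. The last column gives the topological Euler characteristic, computed from the Chern classes of $P$.
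\[
\begin{array}{c|l|l}
d&\overline X&\chi_{\rm top}(\overline X)\\ \hline
2&\text{double cover of $P$ branched in }|4H+2a\Phi|&20-54a-36b\\
3&\text{divisor in }|3H+a\Phi|&18-32a-24b\\
4&\text{intersection of divisors in }|2H+a_i\Phi|,\ i=1,2&16-20(a_1+a_2)-16b
\end{array}
\]
On the other hand, $b_2(\overline X)=2$ and $b_3(\overline X)=0$, so $\chi_{\rm top}(\overline X)=6$. This is impossible modulo $18$, $8$ and $4$ respectively.
\end{proof}

\section{Conic Bundles}\label{Conic}

It remains to prove Theorem \ref{ThmRay} in case (C). Throughout this section, we assume that $2K_Y+\Delta$ is not nef.

\subsection{Conic Bundles over a Line}

\begin{Lemma}\label{Odd}
Let $\Gamma\simeq\PP^1_\QQ$ be a curve on $Y$, not contained in $\Delta$, with $\Delta\cdot\Gamma\in\{1,3\}$. Then $f^{-1}(\Gamma)$ has a rational point.
\end{Lemma}

\begin{proof}
The surface $f^{-1}(\Gamma)$ is defined by a quadratic form on a sum of three line bundles on $\Gamma$, with values in a line bundle. The three diagonal coefficients are sections of line bundles whose degrees $d_1,d_2,d_3$ have the same parity and add up to $\Delta\cdot\Gamma$. So all the $d_i$ are odd. If some $d_i$ is negative, that coefficient vanishes and we get a section. Otherwise $d_1=d_2=d_3=1$, and $f^{-1}(\Gamma)$ is a divisor of bidegree $(1,2)$ in $\PP^1\times\PP^2$. Then every rational point of $\PP^2$ lifts to it.
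\end{proof}

\subsection{End of the Proof}
The pair $(Y,\frac12\Delta)$ is klt. By the cone theorem, $Y_{\Qbar}$ has an extremal ray spanned by an irreducible curve $\Gamma$ with $(2K_Y+\Delta)\cdot\Gamma<0$. If $\Delta\cdot\Gamma<0$, then $\Gamma$ is a component of $\Delta$, and (\ref{Adj}) gives
\[
(2K_Y+\Delta)\cdot\Gamma=2(K_Y+\Delta)\cdot\Gamma-\Delta\cdot\Gamma>0,
\]
a contradiction. So $\Delta\cdot\Gamma\geq0$ and the ray is $K_Y$-negative. It is Galois-stable by Lemma \ref{Trivial}. There are three cases.

\textit{Case 1: $\Gamma$ is a $(-1)$-curve.} Then $\Gamma$ is defined over $\QQ$, $\Gamma\simeq\PP^1_\QQ$, and $\Delta\cdot\Gamma\leq 1$. If $\Gamma$ meets $\Delta$, then $\Delta$ has a rational point. The fiber over that point is a singular conic, and so it has a rational point. If $\Gamma$ is disjoint from $\Delta$, then $T=f^{-1}(\Gamma)$ is smooth over $\Gamma$ and $\calO_T(T)=f^*\calO_\Gamma(-1)$. We conclude by Lemma \ref{Ruled}.

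In the two remaining cases, $Y_{\Qbar}$ is rational because $b_1(\overline X)=0$. So Corollary \ref{Descent} b) applies, and $Y$ is $\PP^2_\QQ$ or a Hirzebruch surface over $\QQ$. If $\Delta$ is empty, then $\overline X$ is the projectivization of a vector bundle, and its tautological bundle descends. In this case $X$ is rational. We therefore assume that $\Delta\neq\emptyset$.

\textit{Case 2: $Y=\PP^2$.} Let $m$ be the degree of $\Delta$. Computing $\chi_{\rm top}(\overline X)$ fiber by fiber gives $6-b_3(\overline X)=6-m(m-3)$. Thus $m=3$, and we apply Lemma \ref{Odd} to a general line.

\textit{Case 3: $\Gamma$ is a fiber of a ruling $Y\to\PP^1_\QQ$.} Here $\Delta\cdot\Gamma\leq 3$. If $\Delta\cdot\Gamma=0$, then $\Delta$ is a disjoint union of fibers, which contradicts (\ref{Adj}). If $\Delta\cdot\Gamma$ is $1$ or $3$, we apply Lemma \ref{Odd} to a general fiber over a rational point.

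Suppose that $\Delta\cdot\Gamma=2$, and consider the composite $g:X\to Y\to\PP^1_\QQ$. Its fibers are geometrically integral, by the properties of $f$ recalled in \S\ref{Mori}. Its generic fiber $T$ is a smooth conic bundle surface over $F$ with two singular geometric fibers, so $K_T^2=6$. For two distinct sections $s$ and $s'$ of this conic bundle over $\bar F$, we have $(s-s')^2\geq-2$. Hence
\[
0\leq 2\,s\cdot s'\leq s^2+s'^2+2.
\]
So there is at most one section of self-intersection $\leq-2$. If there is one, it is defined over $F$ and isomorphic to $\PP^1_F$. Then $T(F)\neq\emptyset$, and so $X(\QQ)\neq\emptyset$. If there is none, $T$ is a del Pezzo surface of degree $6$, and Proposition \ref{Prop68} applies. This completes the proof of Theorem \ref{ThmRay}. \qed

\begin{Remark}{\rm
Both theorems depend on the base being $\ZZ$. Let $C$ be the conic over $K=\QQ(\sqrt5)$ whose quaternion algebra is ramified exactly at the two real places. Then $C\times\PP^2$ is a Fano threefold with good reduction at every prime of $K$ and with no $K$-point. This is the phenomenon which prevents our argument from covering case a) of Theorem \ref{ThmRay}.
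}\end{Remark}

\end{document}
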